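\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ko}{\kappa^{O(1)}}

\title{Super-resolution of arbitrary electromagnetic sources\\ in weakly disordered high contrast media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that far-field time reversal in a fixed frequency band resolves an arbitrary electromagnetic source, embedded in a dielectric body of contrast $\tau\gg1$, at the interior wavelength, which is of order $\tau^{-1/2}$. The body may be any connected Lipschitz domain. Its scalar permittivity carries a fine-grained random perturbation, whose size may be any sufficiently large power of $1/\tau$. With probability at least $1-1/\tau$, the reconstruction does not amplify relative noise, needs at most $Q=\exp(\log^6\tau)$ frequencies, and tolerates absorption up to $1/Q$. Neither the bandwidth nor the disorder can be dropped. At one frequency only polylogarithmically many features of the source are visible, and a homogeneous body of revolution tolerates only exponentially small absorption. The main step is a Harnack-type inequality for the eigenmodes of a randomly perturbed Maxwell operator. It shows that every mode of the body couples to one fixed exterior source.
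\end{abstract}

\section{Introduction}

Time reversal locates a radiating source by recording its field far away and sending the record backwards. In vacuum the focal spot is about half a wavelength wide. Inside a dielectric body of permittivity $1+\tau$ the wavelength is shorter by the factor $\sqrt{1+\tau}$, and we ask whether a distant observer can profit from this when $\tau\gg1$. The difficulty is a mismatch. In a fixed frequency band the body has about $\tau^{3/2}$ modes, but at each frequency only a few multipoles reach the far field with appreciable amplitude. Every mode has to leak out through these few channels.

Ammari and Zhang \cite{AZ} for the Helmholtz equation, and Ammari, Li and Zou \cite{ALZ} for Maxwell's equations, explained super-resolution in such media by resonance expansions of the Green's function at one frequency. For a dipole at the centre of a ball, \cite{ALZ} exhibits subwavelength peaks at resonant contrasts and suggests that the resolution improves without limit as $\tau\to\infty$. It does not give a resolution estimate for a general source or shape. The idea that a complex medium converts fine spatial detail into a long broadband signal comes from physics \cite{DF,LLRF,PVFC}, and it has been studied mathematically in other regimes \cite{BF,Gomez,AGRS}. Multi-frequency stability estimates such as \cite{BLZ} gain resolution by raising the frequency, whereas our band is fixed. On the spectral side, transparent bodies have resonances extremely close to the real axis \cite{PV,Waters}. For general trapping at high frequency, the resolvent bound valid at all frequencies is exponential \cite{Burq}, and polynomial bounds hold once a small set of frequencies is removed \cite{LSW}. We cannot remove that set, because the narrow resonances carry the fine details of the source.

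This paper makes three contributions. The first is to identify two obstructions (Proposition \ref{prop:obs}). Unless absorption is extremely small, one frequency reveals very few features of the source, whether or not the contrast is resonant. Moreover, a homogeneous body of revolution hides the angular details of the source at all frequencies. A positive result therefore needs both bandwidth and a lack of symmetry.

The second contribution is a spectral theorem for the Maxwell operator with a tiny scalar disorder. With high probability, all its eigenvalues in the band have polynomial gaps, and every eigenmode is bounded below near each interior point and against one fixed exterior test field (Theorem \ref{thm:deloc}). The proof compares two facts. Since a random analytic function rarely has a large logarithmic derivative, the Green's function cannot connect regions where a mode has very different sizes. On the other hand, a dimension count shows that the Green's function spreads the field of sources in any small set over a much larger set. Small random perturbations have been used before to study resonances \cite{Sj} and upper bounds for eigenfunctions \cite{IV}. Our gap estimate shares with Dietlein and Elgart \cite{DE} the observation that a persistent cluster forces the perturbation to be nearly scalar on it. Generic simplicity of Maxwell eigenvalues was proved in \cite{LZ} for matrix-valued permittivities. We also borrow Landau's way of counting dimensions by traces \cite{La}, De Giorgi's iteration, and a growth estimate in the style of Donnelly and Fefferman \cite{DoF}.

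The third contribution is the super-resolution theorem (Theorem \ref{thm:main}). For a body of arbitrary shape and a source at an arbitrary interior position, broadband time reversal returns the image that would be obtained if the dielectric filled all of space. It suffices to use $Q=\exp(\log^6\tau)$ frequencies and a material with absorption at most $1/Q$. Without disorder, the ball requires absorption below $\exp(-c\sqrt\tau\log\tau)$. To our knowledge this is the first stable recovery result at the interior wavelength for general sources in such bodies. Our bound $Q$ is quasi-polynomial. We expect a polynomial bound to hold, but we do not prove it.

Section \ref{sec:res} sets up the imaging problem and derives the obstructions. Section \ref{sec:spec} contains the spectral analysis, and Section \ref{sec:app} applies it to imaging. Local estimates are proved in Appendices \ref{app:A} and \ref{app:B}.

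We write $\|\cdot\|_U$ and $(\cdot,\cdot)$ for the norm of $L^2(U)$ and the $L^2$ inner product, and omit $U$ when it is clear. The ball of radius $R$ about $x$ is $B(x,R)$, and $B_R=B(0,R)$. We put $D(s)=\{x\in D:\dist(x,\partial D)>s\}$ and $\kappa=\sqrt{1+\tau}$, and always take $\tau$ large. Constants, including those implied by $\lesssim$, may depend on the fixed data of Section \ref{sec:res}, but not on $\tau$ or on the realization of the disorder. The symbol $\ko$ stands for $C\kappa^m$, and $\kappa^{-O(1)}$ for its reciprocal, where $m$ is an \emph{absolute} constant. In particular $m$ does not depend on the exponents $a$ and $A$ below.

\section{Resolution of broadband imaging of embedded sources}\label{sec:res}

In this section we describe the medium and the imaging functional, compute the image given by ideal data, and show what can prevent real data from reaching it.

Let $D$ be a connected Lipschitz domain with $\overline D\subset B_1$, and fix a band $[k_1,k_2]\subset(0,\infty)$. Fix $\beta\in C_c^\infty(B_{1/2})$ with $\beta\ge0$ and $\int\beta=1$. The permittivity is $n=1$ outside $D$, and
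\begin{equation}\label{eq:model}
n=\frac{1+\tau}{1+V}\ \text{ in } D,\qquad V=\delta\sum_{z\in Z}\omega_z\beta_z,\qquad \beta_z(x)=\beta\Big(\frac{x-z}{r}\Big),\qquad Z=r\mathbb Z^3\cap D(r).
\end{equation}
The $\omega_z$ are independent and uniformly distributed on $[-1,1]$. The grain size and the amplitude are
\begin{equation}\label{eq:par}
r=\kappa^{-a},\qquad \delta=\kappa^{-A},\qquad a\ge a_0,\quad A\ge4a .
\end{equation}
Here $a$ and $A$ are fixed but otherwise arbitrary. The absolute constant $a_0$ is so large that $\ko r^{1/10}\to0$ for each of the finitely many factors $\ko$ below. Note that $\delta\le r^4$ and $\|V\|_{C^2}\lesssim r^2$. The homogeneous body of \cite{ALZ} is the case $V=0$.

For an absorption $\eta\in[0,1]$ and a source $f\in L^2(D;\mathbb C^3)$, let $E$ be the outgoing solution of
\begin{equation}\label{eq:max}
\curl\curl E-k^2(n+i\eta\chi_D)E=f .
\end{equation}
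Let $E_\infty\in L^2(S^2)$ be its far-field pattern, and set $R_{k,\eta}f=E|_D$ and $F_{k,\eta}f=E_\infty$. Let $T_D^k\varphi=(k^2+\nabla\operatorname{div})\int_D\frac{e^{ik|x-y|}}{4\pi|x-y|}\varphi(y)\,dy$ be the electric volume integral operator of \cite{ALZ}. With $q=n-1+i\eta$, problem \eqref{eq:max} is equivalent to
\begin{equation}\label{eq:LS}
(1-T_D^kq)E=k^{-2}T_D^kf\ \text{ in }D,\qquad
E_\infty(\theta)=\frac{I-\theta\theta^t}{4\pi}\int_De^{-ik\theta\cdot y}(f+k^2qE)(y)\,dy .
\end{equation}
The operator $T_D^k$ is entire in $k$, the difference $T_D^k-T_D^0$ is compact, and $q^{-1}-T_D^0$ is coercive. Hence $1-T_D^kq$ is Fredholm of index zero. Green's formula gives
\begin{equation}\label{eq:flux}
\im(E,f)=k\|E_\infty\|^2+k^2\eta\|E\|_D^2 .
\end{equation}
By Rellich's lemma and unique continuation \cite{CK,BCT}, $1-T_D^kq$ is therefore invertible for $k>0$. Identity \eqref{eq:flux} also shows that $\|R_{k,\eta}\|\le1/(k^2\eta)$ and $\im R_{k,0}=kF_{k,0}^*F_{k,0}$. So $F_{k,0}^*F_{k,0}f$ is the single-frequency time-reversal image studied in \cite{ALZ}.

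We add up such images over $J$ equally spaced wave numbers. Fix a nonzero weight $0\le w\in C_c^\infty((k_1,k_2))$. Given far-field data $d_1,\dots,d_J$, define
\begin{equation}\label{eq:I}
\mathcal I=\frac{2\kappa^2}{\pi}\,\Delta k\sum_{m=1}^Jw(k^{(m)})\,(k^{(m)})^2F_{k^{(m)},\eta}^*\,d_m,\qquad k^{(m)}=k_1+m\Delta k,\quad\Delta k=\frac{k_2-k_1}{J}.
\end{equation}
The spacing $\Delta k$ corresponds to a recording time of order $J$. By reciprocity, $F^*_{k,\eta}d$ is obtained by emitting the phase-conjugated data back into the same body. The image we aim at is $\Pi_\tau f$, where
\[
\widehat{\Pi_\tau f}(\xi)=w\big(|\xi|/\kappa\big)\Big(I-\frac{\xi\xi^t}{|\xi|^2}\Big)\hat f(\xi).
\]
This is the time-reversal image in a space filled with the dielectric. Its point spread function is $\kappa^3\Psi(\kappa(x-y))$ for a fixed Schwartz matrix function $\Psi$, so the focal spot has width of order $\tau^{-1/2}$ in every direction. With no absorption and a continuum of frequencies, this image is attained in every body.

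\begin{lemma}\label{lem:ideal}
The operator $\mathcal I_\infty=\frac{2\kappa^2}{\pi}\int w(k)k^2F_{k,0}^*F_{k,0}\,dk$ has norm $O(1)$. If $f$ is supported in $D(d)$, then for every $p$,
\[
\|\mathcal I_\infty f-\Pi_\tau f\|_D\le C_p\big((\kappa d)^{-p}+\delta\big)\|f\| .
\]
\end{lemma}

\begin{proof}
The operator $P=n^{-1}\curl\curl$ is self-adjoint on $L^2(n\,dx)$. Stone's formula gives $\mathcal I_\infty=\kappa^2\chi_Dw(\sqrt P)n^{-1}\chi_D$, which is bounded because $n\asymp\kappa^2$ on $D$. Removing $V$ changes $\kappa^2\chi_D(P-\zeta)^{-1}n^{-1}\chi_D$ by $O(\delta|\zeta|/|\im\zeta|^2)$, by the resolvent identity. By the Helffer--Sj\"ostrand formula it changes $\mathcal I_\infty$ by $O(\delta)$, so we may take $V=0$. Extend $w$ evenly and write $w(\sqrt P)=\frac1{2\pi}\int\hat w(t)\cos(t\sqrt P)\,dt$. Waves in $D$ have speed $1/\kappa$. Hence for $|t|<\kappa d$ the field $\cos(t\sqrt P)f$ does not change if $P$ is replaced by $\kappa^{-2}\curl\curl$ on $\R^3$. The remaining times contribute $O((\kappa d)^{-p})\|f\|$.
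\end{proof}

The lemma integrates over all resonances, however narrow, so it says nothing about finite $J$ or positive $\eta$. The following simple compression argument, of the type discussed in \cite{KRS}, shows that this is a real issue. We say that $f$ has azimuthal order $m$ if $f(O_\alpha x)=e^{im\alpha}O_\alpha f(x)$ for all rotations $O_\alpha$ about the $x_3$-axis.

\begin{proposition}\label{prop:obs}
For $L\in\mathbb N$ let $\varepsilon_L=C(1+\tau\sup_{k}\|R_{k,\eta}\|)\,k_2^L/L!$, the supremum being over the band.
\begin{enumerate}
\item[(i)] For any $J$ wave numbers in the band there is a subspace of sources, of codimension at most $3J(L+2)^2$, on which $\|F_{k,\eta}f\|\le\varepsilon_L\|f\|$ at each of these wave numbers.
\item[(ii)] If $V=0$ and $D$ is a body of revolution about the $x_3$-axis, the same bound holds throughout the band for every $f$ of azimuthal order $|m|>L+2$.
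\end{enumerate}
\end{proposition}

\begin{proof}
Replace the exponential in \eqref{eq:LS} by its Taylor polynomial of degree $L-1$. The error is at most $\varepsilon_L\|f\|$. What remains is a vector polynomial of degree at most $L+1$ on $S^2$, and these form a space of dimension $3(L+2)^2$. For (i), require this polynomial to vanish at each wave number. In (ii), $E_\infty$ has azimuthal order $m$ and is orthogonal to that space.
\end{proof}

By (i), one frequency gives only $O(\log^2(\tau/\eta\varepsilon))$ features of the source above a noise level $\varepsilon$, at resonant contrasts as at others. In contrast, $\Pi_\tau$ compressed to a ball in $D$ has $\gtrsim\kappa^3$ eigenvalues bounded away from zero, since its trace and squared Hilbert--Schmidt norm are both of order $\kappa^3$. So $J\gtrsim\tau^{3/2}/\log^2(\tau/\eta\varepsilon)$ frequencies are necessary.

For (ii), take $f=f_0e^{im\varphi}e_3$, where $\varphi$ is the azimuthal angle and $f_0\in C_c^\infty(D)$ is rotation invariant and supported near a circle of radius $s_0$. Let $m=\lfloor\kappa k_0s_0\rfloor$ with $w(k_0)>0$. Stationary phase gives $(\Pi_\tau f,f)\gtrsim\|f\|^2$, so $f$ belongs to the ideal image. Yet its far field is at most $\varepsilon_{m-3}\|f\|$, which is exponentially small unless $\eta\le e^{-c\kappa\log\kappa}$. For $\eta=0$, comparison with Lemma \ref{lem:ideal} gives
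\begin{equation}\label{eq:ball}
\sup_k\|R_{k,0}\|\ge e^{c\kappa\log\kappa}\qquad\text{for a homogeneous body of revolution.}
\end{equation}
The next section prepares the proof that the disorder removes this exponential growth.

\section{Spectral analysis of the disordered medium}\label{sec:spec}

We place the body in the torus $\mathbb T=\R^3/(20\mathbb Z)^3$ and work with real magnetic fields. On the divergence-free fields in $L^2(\mathbb T)$, let $\A=\curl n^{-1}\curl$ be the self-adjoint operator of the form
\[
\fa(H,H')=\int n^{-1}\curl H\cdot\curl H',\qquad \kappa^{-2}\|\nabla H\|^2\lesssim\fa(H,H)\le\|\nabla H\|^2 .
\]
Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$. We study those in $\Sigma_0=[k_1^2/2,2k_2^2]$, and also use $\Sigma_1=[k_1^2/4,4k_2^2]$. By the min-max principle, only $O(\kappa^3)$ indices $j$ can occur there. The form is affine in each $\omega_z$, with derivative
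\begin{equation}\label{eq:qz}
\fa_z(H,H')=\kappa^{-2}\delta r^3\av{\curl H\cdot\curl H'}_z,\qquad\text{where }\av{g}_z=r^{-3}\int\beta_zg .
\end{equation}
In particular $|\fa_z(H,H)|\lesssim\delta\,\fa(H,H)$. If $(\A-\lambda)H=F$, then $u=\curl H$ satisfies
\begin{equation}\label{eq:L}
\LL u:=-\Delta u-\mu^2u+\curl\curl(Vu)=\kappa^2\curl F\ \text{ in }D,\qquad\mu=\kappa\sqrt\lambda\asymp\kappa .
\end{equation}
The local properties of $\LL$ are collected in the appendices. They involve the two scales $\rho=r^{1/4}$ and $\rho_1=r^{1/2}$.

Finally we fix the exterior test field $b=\curl(b_0e_3)$. Here $b_0\ge0$ is a nonzero smooth bump supported in a ball about $(8,0,0)$. Its radius is less than $1$, and so small that $\hat b_0(\xi)\ne0$ for $|\xi|\le2k_2$.

\subsection{Eigenvalue gaps}

We first check that a field of bounded frequency cannot avoid the interior of the body.

\begin{lemma}\label{lem:mass}
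Let $\lambda\in\Sigma_1$, $t\in\R$ and $(\A-\lambda)H=tb+F$. Put $M=\|H\|+|t|$ and suppose that $\|F\|_{H^1}\le\delta^2M$. Then $u=\curl H$ satisfies
\[
\|u\|\lesssim\kappa M,\qquad\|u\|_{C^{1/2}(D(\kappa^{-9}))}\le\ko M,\qquad\sup_{D(\kappa^{-7}/2)}|u|\ge\kappa^{-O(1)}M .
\]
\end{lemma}

\begin{proof}
Testing with $H$ gives $\fa(H,H)\lesssim M^2$. Hence $\|H\|_{H^1}\lesssim\kappa M$ and $\|n^{-1}u\|_D\lesssim M/\kappa$. The two upper bounds follow from this, \eqref{eq:L} and Lemma \ref{lem:loc}(a).

We claim that $M\lesssim\kappa\|H\|_D$. If not, there is a sequence with $\kappa\to\infty$, $M=1$ and $\kappa\|H\|_D\to0$. Then $\|H\|^2_{L^2(\partial D)}\lesssim\|H\|_D\|H\|_{H^1}\to0$, and integration by parts shows that $\chi_Du\to0$ in $H^{-1}(\mathbb T)$. Therefore
\[
(-\Delta-\lambda)H=tb+F+\curl\big(\chi_D(u-n^{-1}u)\big)=tb+o(1)\quad\text{in }H^{-2}(\mathbb T).
\]
Applying $(1-\Delta)^{-1}$, we see that a subsequence converges in $L^2$. The limit satisfies $(-\Delta-\lambda)H=tb$, $\|H\|+|t|=1$ and $H|_D=0$. By analyticity it is supported in the ball that carries $b$. Taking the Fourier transform on $\R^3$ gives $t\hat b=0$ on $|\xi|^2=\lambda$. So $t=0$ and then $H=0$, a contradiction.

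Since $\|H\|_{L^6}\lesssim\kappa M$, the norm of $H$ on $D\setminus D(\kappa^{-7})$ is $O(\kappa^{-4/3}M)$. Thus $M\lesssim\kappa\|H\|_{D(\kappa^{-7})}$. In $D$ we have $\lambda H=\curl(n^{-1}u)-F$, and Lemma \ref{lem:loc}(a) gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:gap}
With probability at least $1-\ko r$, every eigenvalue in $\Sigma_0$ is simple and lies at distance at least $\gamma=\delta^8$ from all others.
\end{lemma}

\begin{proof}
Suppose that the event of Lemma \ref{lem:pol} holds, that $\lambda_j,\lambda_{j+1}\in\Sigma_1$, and that $\lambda_{j+1}-\lambda_j<\gamma$. Let $\phi,\phi'$ be orthonormal eigenfunctions with curls $u,u'$. By Lemma \ref{lem:mass}, $|u(x)|\ge\kappa^{-O(1)}$ at some $x\in D(\kappa^{-7}/2)$. If $|u'(x)|\le|u(x)|/2$, then $\av{|u|^2-|u'|^2}_z\ge\kappa^{-O(1)}$ at the nearest $z\in Z$. Otherwise Lemma \ref{lem:pol} gives a $z$ with $|\av{u\cdot u'}_z|\ge\delta\kappa^{-O(1)}$. In both cases the two eigenvalues of $\fa_z$ on the span of $\phi,\phi'$ differ by at least $\kappa^{-O(1)}\delta^2r^3\ge\delta^3$.

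Consider $S(v)=\lambda_1+\dots+\lambda_j$ as a function of $v=\omega_z\in[-2,2]$. By Ky Fan's principle, $S$ is the minimum of the trace of $\fa$ over $j$-dimensional subspaces. So $S$ is concave, and its Lipschitz constant is $O(\delta\kappa^3)\le1$. Let $h=\delta^4$. At $v\pm h$ use as trial vectors the first $j-1$ eigenfunctions at $v$, together with the unit combination of $\phi,\phi'$ that minimizes $\pm\fa_z$. This gives
\begin{equation}\label{eq:second}
2S(v)-S(v+h)-S(v-h)\ge h\delta^3-2\gamma\ge\delta^7/2 .
\end{equation}
The left side is always nonnegative, and its integral over $v\in[-1,1]$ is at most $2h^2$. So \eqref{eq:second} holds on a set of $v$ of measure at most $4\delta$, whatever the other variables are. Summing over the $O(\kappa^3r^{-3})$ pairs $(j,z)$ finishes the proof.
\end{proof}

\subsection{Bounds for the reduced Green's function}

Let $\lambda\in\Sigma_0$ be an eigenvalue with gap at least $\gamma$. Let $\phi$ be its normalized eigenfunction, and $u=\curl\phi$. Let $G$ be the inverse of $\A-\lambda$ on $\phi^\perp$, extended by $G\phi=0$. It is symmetric, and $\|GF\|_{H^1}\lesssim\kappa^2\gamma^{-1}\|F\|_{H^{-1}}$. Define
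\[
u_z=\curl G\curl(r^{-3}\beta_zu),\qquad u_b=\curl Gb .
\]
Thus $u_z$ is the field produced when the grain at $z$ scatters the mode. The next lemma says that this field is small wherever the mode is much smaller, or much larger, than at $z$.

\begin{lemma}\label{lem:logder}
With probability at least $1-\ko r$, for all such eigenpairs and all $z,z'\in Z$,
\begin{align}
|\av{u_z}_{z'}|&\le\delta^{-12}\big(|\av u_{z'}|+e^{-3\kappa}\big),\label{eq:H1}\\
|\av{u\cdot u_z}_{z'}|&\le\delta^{-12}\big(\av{|u|^2}_z+e^{-3\kappa}\big),\label{eq:H2}\\
|\av{u\cdot u_b}_{z}|&\le\delta^{-12}\big(|(b,\phi)|+e^{-3\kappa}\big).\label{eq:H3}
\end{align}
\end{lemma}

\begin{proof}
Fix the index of the eigenvalue and all variables except $v=\omega_z$. Let $g(v)$ be one of the following: a component of $\av u_{z'}$, the average $\av{u\cdot u}_{z'}$, or $(b,\phi)$. The quantities $|g|$ and $|g'|$ do not depend on the sign of $\phi$. Cover $[-1,1]$ by $O(1/\gamma)$ intervals of length $\gamma$. Suppose that one of them, $I$, contains a point $v_0$ at which $\lambda\in\Sigma_0$ and the gap is at least $\gamma$.

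Since $|\fa_z|\lesssim\delta\fa$, the Neumann series for the resolvent on the circle of radius $\gamma/2$ about $\lambda$ converges for complex $|v-v_0|\le10\gamma$. It changes the Riesz projection by $O(\delta)$ in the form norm; see \cite[Ch.~VII]{Kato}. So $g$ extends holomorphically to this disc, is real for real $v$, and satisfies $|g|\le\ko r^{-3}\le\delta^{-1}$. Its Taylor polynomial $p$ of degree $\lceil2\kappa\rceil$ has $|g-p|+|g'-p'|\le e^{-4\kappa}$ on $I$. The function $|p|$ has $O(\kappa)$ intervals of monotonicity, and on each of them $\log(|p|+e^{-3\kappa})$ varies by $O(\kappa)$. Hence
\[
\int_I\frac{|g'|}{|g|+e^{-3\kappa}}\,dv\lesssim\kappa^2 .
\]
By Markov's inequality, the probability that the eigenvalue is of the stated kind and $|g'|>\delta^{-10}(|g|+e^{-3\kappa})$ is $O(\kappa^2\gamma^{-1}\delta^{10})$. There are $O(\kappa^3r^{-6})$ choices of the index, $z$ and $g$, so the total is $O(\kappa^5r^2)$.

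It remains to compute the derivatives. First-order perturbation theory gives $\partial_v\phi=-\kappa^{-2}\delta\,G\curl(\beta_zu)$. Up to the factor $-\kappa^{-2}\delta r^3$, the three derivatives are therefore $\av{u_z}_{z'}$, $2\av{u\cdot u_z}_{z'}$ and $\av{u\cdot u_b}_z$. By symmetry of $G$ we have $\av{u\cdot u_z}_{z'}=\av{u\cdot u_{z'}}_z$, so we may exchange $z$ and $z'$ in the second case.
\end{proof}

We denote by $\Omega_\tau$ the intersection of the events in Lemmas \ref{lem:gap}, \ref{lem:logder} and \ref{lem:pol}. Its probability is at least $1-1/\tau$. From now on we work on $\Omega_\tau$, and no further randomness is used.

\subsection{Delocalization of eigenmodes}

Fix an eigenpair with $\lambda\in\Sigma_0$. For $x\in D(\kappa^{-8})$ define the local size $\Phi$ and the level $\ell$ of the mode by
\[
\Phi(x)=\max_{|y-x|\le\rho}|u(y)|=\delta^{\ell(x)} .
\]
Thus $\ell$ is continuous with values in $(-\infty,\infty]$, and a high level means a small mode. If $\Phi(x)\ge e^{-\kappa}$, Lemmas \ref{lem:mass} and \ref{lem:good} provide a \emph{good point} for $x$. This is a point $y$ with
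\begin{equation}\label{eq:good}
|y-x|\le\tfrac32\rho,\qquad\Phi(x)\le|u(y)|\le\ko\Phi(x),\qquad|u|\le2|u(y)|\ \text{ on }B(y,\rho_1).
\end{equation}
The central estimate says that a slightly wider range of levels occupies a much larger volume.

\begin{lemma}\label{lem:exp}
Let $B(x_0,R+4h)\subset D(\kappa^{-8})$ with $h\ge\kappa^{-9}$, and put $\Lambda=h^{-1}\log(1/\delta)$. For $[t_1,t_2]\subset[30,2\sqrt\kappa]$ let
\[
S=\{x\in\overline{B(x_0,R)}:t_1\le\ell(x)\le t_2\},\qquad S^+=\{x\in B(x_0,R+4h):t_1-20\le\ell(x)\le t_2+20\}.
\]
If $S$ is not empty, then
\[
|S^+|\gtrsim\frac{\max(1,\kappa^2|S|^{2/3})}{\Lambda(\kappa+\Lambda)^2}.
\]
\end{lemma}

\begin{proof}
We put dipoles in $S$, show that their fields live on $S^+$, and count dimensions.

\emph{Step 1: the sources.} Take a maximal $\kappa^{-1}$-separated subset $x_1,\dots,x_N$ of $S$. Then $\max(1,\kappa^3|S|)\lesssim N\lesssim\kappa^3$. Let $y_i$ be a good point for $x_i$, let $z_i\in Z$ be nearest to $y_i$, and put $p_i=u(y_i)/|u(y_i)|$. For a unit vector $c\in\R^N$ set
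\[
s=\sum_ic_i\frac{r^{-3}\beta_{z_i}u}{|u(y_i)|},\qquad g=\curl G\curl s=\sum_ic_i\frac{u_{z_i}}{|u(y_i)|}.
\]
By \eqref{eq:good} and Lemma \ref{lem:loc}(a), we have $u/|u(y_i)|=p_i+O(r^{1/4})$ on the support of $\beta_{z_i}$, and $\|s\|_{H^j}\lesssim r^{-3/2-j}$ for $j\le2$. Hence $\|g\|\le\delta^{-9}$. Also $|(s,u)|\le\ko\delta^{t_1}$. So \eqref{eq:L} gives
\begin{equation}\label{eq:g}
\LL g=\kappa^2\curl\curl s-\kappa^2(s,u)u,\qquad\|\kappa^2(s,u)u\|\le\delta^{29}.
\end{equation}

Consider the real symmetric Gram matrix
\[
\Gamma_{ij}=\int_{S^2}e^{i\mu\theta\cdot(y_i-y_j)}(\theta\times p_i)\cdot(\theta\times p_j)\,d\theta .
\]
Its diagonal entries are $8\pi/3$, and $|\Gamma_{ij}|\lesssim(1+\kappa|y_i-y_j|)^{-1}$. The $m$-th nearest point to $y_i$ lies at distance $\gtrsim m^{1/3}/\kappa$, so $\operatorname{tr}\Gamma^2\lesssim N^{4/3}$. The eigenvalues that are at least $4\pi/3$ add up to at least $4\pi N/3$. By Cauchy--Schwarz, their eigenvectors span a space $\mathcal C$ with $\dim\mathcal C\gtrsim N^{2/3}$. Since $\hat s(\mu\theta)=\sum c_ip_ie^{-i\mu\theta\cdot y_i}+O(\ko r^{1/4})$, we obtain
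\begin{equation}\label{eq:rad}
\max_{\theta\in S^2}|\theta\times\hat s(\mu\theta)|\gtrsim1\qquad\text{for unit }c\in\mathcal C .
\end{equation}

\emph{Step 2: the field on a surrounding shell.} Write $\sigma=(|x-x_0|-R)/h$. Let $\zeta$ be a fixed cutoff in $\sigma$, supported in $(1,3)$ and equal to $1$ on $[5/4,11/4]$. Let $\psi=-40\log(1/\delta)\,\psi_0(\sigma)$, where $\psi_0\ge0$ is smooth, vanishes on $[7/4,9/4]$ and equals $1$ outside $(3/2,5/2)$. Put
\[
v=e^\psi\zeta g .
\]
The support of $\zeta$ is at distance at least $h/2$ from that of $s$. There Lemma \ref{lem:loc}(a) bounds the $H^2$ and $L^\infty$ norms of $g$ by $\delta^{-10}$. Since $e^\psi=\delta^{40}$ wherever $\zeta$ varies, we have $\|e^\psi\LL(e^{-\psi}v)\|\le\delta^{28}$.

We claim that $\|v\|\ge\delta$ for unit $c\in\mathcal C$. Otherwise $\|v\|_{H^1}\le\ko\delta$ by Lemma \ref{lem:loc}(c). Let $\zeta_0$ be a cutoff equal to $1$ for $\sigma\le15/8$ and to $0$ for $\sigma\ge17/8$. Since $g=v$ where $\zeta_0$ varies, \eqref{eq:g} gives
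\[
\LL(\zeta_0g)=\kappa^2\curl\curl s+e,\qquad\|e\|\le\ko\delta .
\]
Lemma \ref{lem:loc}(b) yields $\|\zeta_0g\|\le\ko r^{-7/2}$. Now take the Fourier transform of the last equation at $\mu\theta$. The terms $-\Delta-\mu^2$ drop out, and the term containing $V$ is at most $\ko\delta r^{-7/2}\le\ko r^{1/2}$. Hence $|\theta\times\hat s(\mu\theta)|\le\ko r^{1/2}$, contrary to \eqref{eq:rad}.

The claim and Lemma \ref{lem:loc}(c) now give
\begin{equation}\label{eq:v}
\|v\|_{C^{1/2}}\le\ko\|v\|,\qquad\|v\|^2_{L^\infty}\lesssim\Lambda(\kappa+\Lambda)^2\|v\|^2 .
\end{equation}

\emph{Step 3: $v$ is small outside $S^+$.} Let $x\in\operatorname{supp}v\setminus S^+$. We show that
\begin{equation}\label{eq:small}
|v(x)|\le\ko r^{1/10}\|v\| .
\end{equation}
If $\zeta$ is not identically $1$ on $B(x,2\rho)$, then $|v(x)|\le\delta^{30}$ and we are done. Otherwise put $\tilde g=e^{\psi(x)}g$. By \eqref{eq:v}, on $B(x,2\rho)$ we have
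\begin{equation}\label{eq:osc}
|\tilde g|\le\ko\|v\|,\qquad|\tilde g-v(x)|\le\ko\rho^{1/2}\|v\| .
\end{equation}
Recall that $|u(y_i)|\ge\delta^{t_2}\ge e^{-\kappa}$, so the terms $e^{-3\kappa}$ in Lemma \ref{lem:logder} are negligible below.

Suppose first that $\ell(x)>t_2+20$, and let $z'\in Z$ be nearest to $x$. Then $|\av u_{z'}|\le\Phi(x)\le\delta^{20}|u(y_i)|$ for every $i$. By \eqref{eq:H1}, $|\av{\tilde g}_{z'}|\le\delta^7\le\delta^6\|v\|$. Together with \eqref{eq:osc} this proves \eqref{eq:small}.

Suppose next that $\ell(x)<t_1-20$, and let $y$ be a good point for $x$. Then $|u(y_i)|\le\ko\delta^{20}|u(y)|$ and $\av{|u|^2}_{z_i}\le4|u(y_i)|^2$. By \eqref{eq:H2}, $|\av{u\cdot\tilde g}_{z'}|\le\delta^7|u(y)|$ for all $z'$. Apply Lemma \ref{lem:pol} on $B(y,\rho_1)$ to $u/(2|u(y)|)$ and to $\tilde g$ divided by its bound in \eqref{eq:osc}. This is allowed by \eqref{eq:g} and $\|v\|\ge\delta$. We get $|\tilde g(y)|\lesssim\delta^6+\ko r^{1/10}\|v\|$, and \eqref{eq:small} follows again.

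\emph{Step 4: the count.} The map $c\mapsto v$ is linear and injective on $\mathcal C$. Let $v_1,\dots,v_d$ be an orthonormal basis of its range, so that $d\gtrsim N^{2/3}$. By \eqref{eq:small}, $\|v_m\|_{S^+}^2\ge1/2$ for each $m$. The bound \eqref{eq:v} holds for every element of the range, so $\sum_m|v_m(x)|^2\lesssim\Lambda(\kappa+\Lambda)^2$ at every point. Integration over $S^+$ gives $d\lesssim\Lambda(\kappa+\Lambda)^2|S^+|$.
\end{proof}

Iterating the lemma shows that every level which occurs takes up a definite part of the volume. Hence there is room for only a few levels.

\begin{theorem}\label{thm:deloc}
There is $Q_0=\exp\big(C(\log\kappa)^5(\log\log\kappa)^4\big)$ such that on $\Omega_\tau$ every normalized eigenfunction $\phi$ with eigenvalue in $\Sigma_0$ satisfies
\[
\max_{|y-x|\le\rho}|\curl\phi(y)|\ge1/Q_0\quad\text{for all }x\in D(\kappa^{-7}/2),\qquad\text{and}\qquad|(b,\phi)|\ge1/Q_0 .
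\]
\end{theorem}

\begin{proof}
Let $\nu=\lceil C_1\log\log\kappa\rceil$ with $C_1$ large. Let $B(x_0,2R)\subset D(\kappa^{-8})$ with $R\ge\kappa^{-8}$, and take $h=R/(4\nu)$, so that $\Lambda R\asymp\nu\log\kappa$. Suppose that $\ell$ takes a value $t\in[30+20\nu,\sqrt\kappa]$ in $B(x_0,R)$. For $0\le i\le\nu$ put
\[
m_i=\Lambda^3\,\big|\{x\in B(x_0,R+4ih):|\ell(x)-t|\le20i\}\big| .
\]
Lemma \ref{lem:exp} gives $m_1\gtrsim\kappa^{-2}$. Treating the cases $\Lambda\le\kappa$ and $\Lambda>\kappa$ separately, it also gives $m_{i+1}\ge c\min(1,m_i)^{2/3}$. Hence $m_\nu\gtrsim1$. Values of $t$ that differ by more than $40\nu$ give disjoint subsets of $B(x_0,2R)$, and there is room for only $O((\Lambda R)^3)$ of them.

Let $\tilde\ell$ be $\ell$ truncated to the interval $[30+20\nu,\sqrt\kappa]$. Since $\ell$ is continuous, we have shown that $\tilde\ell$ oscillates by $O(\nu^4\log^3\kappa)$ on $B(x_0,R)$. In a connected Lipschitz domain, any two points of $D(\kappa^{-7}/2)$ are joined by a chain of $O(\log\kappa)$ overlapping balls of this kind. By Lemma \ref{lem:mass}, $\ell\le1$ at one such point. So $\tilde\ell$, and therefore $\ell$, is at most $C\nu^4\log^4\kappa$ on $D(\kappa^{-7}/2)$. This is the first assertion.

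For the second we may assume that $|(b,\phi)|\le\delta^3$. The field $Gb$ solves $(\A-\lambda)Gb=b-(b,\phi)\phi$, so Lemma \ref{lem:mass} applies with $M=\|Gb\|+1$. It gives $x\in D(\kappa^{-7}/2)$ such that $\kappa^{-O(1)}M\le|u_b|\le\ko M$ on $B(x,2\rho)$. Moreover $\|\LL u_b\|_D\le\ko\delta^3$. Let $y$ be a good point for $x$. Lemma \ref{lem:pol} gives $z$ with
\[
|\av{u\cdot u_b}_z|\ge\delta\kappa^{-O(1)}M|u(y)|\ge\delta^2\Phi(x).
\]
By \eqref{eq:H3}, $|(b,\phi)|\ge\delta^{14}\Phi(x)-e^{-3\kappa}$. It remains to increase $C$.
\end{proof}

\section{Application to super-resolution}\label{sec:app}

We now return to $\R^3$. Throughout this section
\[
Q=\exp(\log^6\tau).
\]

\subsection{Widths of the resonances}

A very narrow resonance would be close to a mode of the torus that vanishes outside the body, and Theorem \ref{thm:deloc} excludes such modes. This way of passing between open and closed problems is in the spirit of \cite{BZ}.

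\begin{theorem}\label{thm:res}
On $\Omega_\tau$,
\[
\|R_{k,0}\|\le Q_1:=\exp\big(C(\log\kappa)^5(\log\log\kappa)^5\big)\qquad\text{for every }k\in[k_1,k_2].
\]
Moreover, there is no scattering resonance within distance $1/Q$ of $[k_1,k_2]$.
\end{theorem}

\begin{proof}
Let $E$ solve \eqref{eq:max} with $\eta=0$. Take $\zeta\in C_c^\infty(B_5)$ equal to $1$ on $B_4$, and regard $H=\curl(\zeta E)$ as a field on $\mathbb T$. It is divergence-free, lies in $H^1$, and satisfies $(b,H)=0$ and
\[
(\A-k^2)H=F:=\curl\big(n^{-1}f+[\curl\curl,\zeta]E\big),\qquad\|F\|_{H^{-1}}\lesssim\|f\|+\|E\|_{H^1(B_5\setminus B_4)} .
\]
By Lemma \ref{lem:gap}, at most one eigenvalue lies at distance less than $\gamma/2$ from $k^2$. So $H=c\phi+H'$, where $\phi$ is the corresponding eigenfunction, if there is one, and $\|H'\|_{H^1}\lesssim\kappa^2\gamma^{-1}\|F\|_{H^{-1}}$. Pairing with $b$ and using Theorem \ref{thm:deloc} gives $|c|\lesssim Q_0\|H'\|$. On $B_4$ we have $k^2nE=\curl H-f$. Therefore
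\begin{equation}\label{eq:open}
\|E\|_{B_4}\le\delta^{-9}Q_0\big(\|f\|+\|E\|_{H^1(B_5\setminus B_4)}\big).
\end{equation}

Outside $B_1$, expand the Cartesian components of $E$ in the outgoing waves $h_l^{(1)}(k|x|)Y_l^m$. Uniformly in $l$, and for $t$ in compact subsets of $(0,\infty)$, one has $|h_l^{(1)}(t)|\asymp(2l-1)!!\,t^{-l-1}$ \cite[\S2.4]{CK}. Estimate the degrees $l\le L$ by the far field, and the others by their norm on $B_2\setminus B_1$. With interior regularity this gives
\[
\|E\|_{H^1(B_5\setminus B_4)}\lesssim\|E\|_{B_6\setminus B_3}\lesssim(CL)^L\|E_\infty\|+(2/3)^L\|E\|_{B_2}.
\]
Choose $L\asymp\log(\delta^{-9}Q_0)$ so that the last term is absorbed in \eqref{eq:open}. By \eqref{eq:flux}, $\|E_\infty\|^2\lesssim\|f\|\|E\|_D$. The resolvent bound follows.

Finally, with $q=n-1$ we have $(1-T_D^kq)^{-1}=1+k^2R_{k,0}q$, which has norm $O(\tau Q_1)$. By a Neumann series, $1-T_D^{k'}(q+i\eta)$ is invertible for complex $k'$ and $\eta\ge0$ with $|k'-k|+\eta\le c\tau^{-2}Q_1^{-1}$. This threshold is much larger than $1/Q$.
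\end{proof}

The same Neumann series and \eqref{eq:LS} show that, for $k,k'$ in the band and $|k-k'|+\eta\lesssim1/Q$,
\begin{equation}\label{eq:lip}
\|F_{k,0}\|\lesssim\tau Q_1,\qquad\|F_{k',\eta}-F_{k,0}\|\lesssim\tau^4Q_1^2\big(|k-k'|+\eta\big).
\end{equation}

\subsection{Stable recovery at the interior wavelength}

We can now state the main result. A single event $\Omega_\tau$ serves for all sources.

\begin{theorem}\label{thm:main}
Let $D$ be a bounded connected Lipschitz domain with the permittivity \eqref{eq:model}--\eqref{eq:par}. For all large $\tau$, the following holds with probability at least $1-1/\tau$. Let $J\ge Q$ and $0\le\eta\le1/Q$. Let $f\in L^2(D;\mathbb C^3)$ be any source supported in $D(d)$ for some $d>0$, and let
\[
d_m=F_{k^{(m)},\eta}f+e_m,\qquad\frac1J\sum_{m=1}^J\|e_m\|^2\le\varepsilon^2,
\]
be noisy far-field data. Then for every $p$ the time-reversal image \eqref{eq:I} satisfies
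\begin{equation}\label{eq:main}
\|\mathcal I-\Pi_\tau f\|_D\le C_p\big((\kappa d)^{-p}+\delta\big)\|f\|+C\kappa\varepsilon .
\end{equation}
\end{theorem}

\begin{proof}
Work on $\Omega_\tau$. Let $\mathbf F$ map $f$ to the list of the $J$ fields $(\Delta k\,w(k^{(m)}))^{1/2}k^{(m)}F_{k^{(m)},\eta}f$. Then $\frac{2\kappa^2}{\pi}\mathbf F^*\mathbf F$ is a Riemann sum for $\mathcal I_\infty$, with absorption added. By \eqref{eq:lip},
\[
\Big\|\frac{2\kappa^2}\pi\mathbf F^*\mathbf F-\mathcal I_\infty\Big\|\lesssim\tau^6Q_1^3\,(J^{-1}+\eta)\le\delta .
\]
Lemma \ref{lem:ideal} now gives \eqref{eq:main} for exact data. It also gives $\|\mathbf F\|\lesssim1/\kappa$, so the noise changes $\mathcal I$ by at most $C\kappa^2\|\mathbf F\|\varepsilon\lesssim\kappa\varepsilon$.
\end{proof}

The factor $\kappa$ in \eqref{eq:main} is only a normalization. Indeed, the proof shows that
\[
\frac{2\kappa^2}{\pi}\|\mathbf Ff\|^2=(\Pi_\tau f,f)+O\big((\kappa d)^{-p}+\delta\big)\|f\|^2 .
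\]
Suppose that $\kappa d$ is large and that $f$ oscillates at the interior wavelength, in the sense that $(\Pi_\tau f,f)\gtrsim\|f\|^2$. Then the exact data have root mean square size $\gtrsim\|f\|/\kappa$. So the relative noise in the image is at most a constant times the relative noise in the data, uniformly in $\tau$.

\section{Concluding remarks}

A high contrast body does give far-field resolution at its interior wavelength, for every shape and every source away from the boundary, provided that the signal is broadband and the material is slightly disordered. No tuning of the contrast is needed. By Proposition \ref{prop:obs} and Theorem \ref{thm:res}, a single frequency cannot achieve this in the disordered body even without absorption. The theorem concerns full-aperture data, and the image is formed in the true medium, either by physical re-emission or by computation with known $V$.

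Two questions remain open here. The first is whether $Q$ can be replaced by a power of $\tau$. Some power is necessary: we need $J\gtrsim\tau^{3/2}$ up to logarithms, and for a body of revolution \eqref{eq:ball} and a Neumann series force $\sup_k\|R_{k,0}\|\gtrsim1/(\tau\delta)$. The logarithms in our exponent come mainly from the weight in Lemma \ref{lem:exp} and from the chain of balls near $\partial D$. The second question is whether a generic shape, independent of $\tau$, can take the place of the volume disorder.

\appendix
\section{Local estimates}\label{app:A}

Here $\LL$ is the operator in \eqref{eq:L}, with any $\mu\asymp\kappa$. We use only that $\|V\|_{C^2}\lesssim r^2$.

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item[(a)] If $s\le1/\kappa$, $B=B(x,s)$ and $B'=B(x,2s)\subset D$, then
\[
\sum_{j=0}^2s^{j-3/2}\|\nabla^ju\|_B+\sup_B|u|+s^{1/2}[u]_{C^{1/2}(B)}\lesssim s^{-3/2}\|u\|_{B'}+s^{1/2}\|\LL u\|_{B'} .
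\]
\item[(b)] If $v\in H^2$ has compact support in $D$, then $\|v\|\lesssim\|\LL v\|$.
\item[(c)] For such $v$, let $\Lambda\ge1$, $|\nabla\psi|\lesssim\Lambda$, $|\nabla^2\psi|\lesssim\Lambda^2$ and $Y=\|e^\psi\LL(e^{-\psi}v)\|$. Then $\|v\|_{H^2}\lesssim(\kappa+\Lambda)^2\|v\|+Y$. If $Y\le\|v\|$, then also $\|v\|_{L^\infty}^2\lesssim\Lambda(\kappa+\Lambda)^2\|v\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling to the unit ball, (a) is the interior $H^2$ estimate for a small perturbation of the Laplacian, combined with the embedding $H^2\subset C^{1/2}$.

For (b), the identity $\operatorname{Re}\big((\Delta+\mu^2)v,\,x\cdot\nabla v+\frac32v\big)=-\|\nabla v\|^2$ and Poincar\'e's inequality give $\|v\|\lesssim\|(\Delta+\mu^2)v\|$. Hence $\|v\|_{H^2}\lesssim\kappa^2\|(\Delta+\mu^2)v\|$, and the term containing $V$ is absorbed.

For (c), put $X=\|(\Delta+\mu^2)v\|$. Expanding the conjugated operator gives
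\[
X\lesssim Y+\Lambda\|\nabla v\|+\Lambda^2\|v\|+r^2\|\nabla^2v\| .
\]
Since $\|\nabla^2v\|\le X+\mu^2\|v\|$ and $\|\nabla v\|^2\le X\|v\|+\mu^2\|v\|^2$, we obtain $X\lesssim Y+M\|v\|$ with $M=\Lambda(\kappa+\Lambda)$. This proves the $H^2$ bound. The $L^\infty$ bound follows by Cauchy--Schwarz in the Fourier variable, because
\[
\int_{\R^3}\frac{d\xi}{1+(|\xi|^2-\mu^2)^2/M^2}\lesssim M(\mu+\sqrt M)\lesssim\Lambda(\kappa+\Lambda)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:good}
Let $\LL u=0$ in $B(x,4\rho)\subset D$, and let $\Phi=\max_{|y-x|\le\rho}|u(y)|>0$. If $|u|\le e^{2\kappa}\Phi$ on $B(x,4\rho)$, then there is a point $y$ satisfying \eqref{eq:good}.
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $\rho=1$, and let $\vartheta=10\kappa$. In the variable $t=\log|x|$, the operator $|x|^{2-\vartheta}\Delta|x|^\vartheta$ acts on spherical harmonics of degree $l$ as $(\partial_t+\vartheta-l)(\partial_t+\vartheta+l+1)$. For real $c$, and $g$ with compact support in a fixed bounded interval, $\|(\partial_t+c)g\|\ge\|g'\|\gtrsim\|g\|$. So $\||x|^{-\vartheta}v\|\lesssim\||x|^{-\vartheta}\Delta v\|$ for $v\in C_c^\infty(\{1/2<|x|<3\})$. By ellipticity,
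\[
\sum_{j\le2}\||x|^{-\vartheta}\nabla^jv\|\lesssim\vartheta^2\||x|^{-\vartheta}\Delta v\| .
\]
The rescaled $\LL$ differs from $-\Delta$ by a second order operator whose coefficients are $O(\kappa^2r^{1/2})=o(\vartheta^{-2})$. So the same estimate holds for it.

Apply this to $v=\zeta u$, where $\zeta=1$ for $1-1/\vartheta\le|x|\le2$ and $\zeta=0$ outside $1-2/\vartheta<|x|<5/2$. By Lemma \ref{lem:loc}(a), the inner commutator term is at most $\ko\Phi$. The outer one is at most $\ko2^{-\vartheta}e^{2\kappa}\Phi\le\Phi$. Sobolev's embedding gives
\[
|u(y)|\le\ko e^{\vartheta(|y|-1)}\Phi\qquad\text{for }1\le|y|\le2 .
\]
Now let $y$ maximize $|u(y)|e^{-2\vartheta(|y|-1)_+}$ over $|y|\le2$. The maximum is at least $\Phi$, so $e^{\vartheta(|y|-1)_+}\le\ko$. Hence $|y|\le3/2$ and $\Phi\le|u(y)|\le\ko\Phi$. By maximality, $|u(y')|\le e^{2\vartheta|y'-y|}|u(y)|\le2|u(y)|$ whenever $|y'-y|\le r^{1/4}$, which is the rescaled $\rho_1$.
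\end{proof}

\section{Scalar disorder detects all polarizations}\label{app:B}

To first order, a scalar perturbation sees only the product $u\cdot u'$, which can vanish although neither factor does. However, the grains distort the field inside them by a relative amount $\delta$, in a way that depends on the polarization. This is the familiar anisotropy of fine laminates, and it gives the missing information.

\begin{lemma}\label{lem:pol}
With probability at least $1-r$ the following holds for every ball $B=B(y,\rho_1)\subset D(\kappa^{-9})$. Let $u,u'$ be real fields with $|u|,|u'|\le1$ on $B$ and $\|\LL u\|_B,\|\LL u'\|_B\le\delta^2$, where $\mu\asymp\kappa$ may be different for the two fields. Then
\[
|u(y)|\,|u'(y)|\lesssim\delta^{-1}\max_{z\in Z\cap B(y,\rho_1/2)}|\av{u\cdot u'}_z|+r^{1/10}.
\]
\end{lemma}

\begin{proof}
We measure lengths in units of $r$, so that the lattice is $\mathbb Z^3$. Put $R=r^{-1/2}/2$, and fix an integer $p\ge1$ with $R^{-p}\le\delta r$. It depends only on $A/a$. Let $\Pi$ be the Fourier multiplier $\Pi(\xi)=I-\xi\xi^t/|\xi|^2$, that is, $\Pi=\curl\curl(-\Delta)^{-1}$. Applied to a scalar function, it gives a symmetric matrix function.

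\emph{Step 1: six patterns.} For a real sequence $c\in\ell^2(\mathbb Z^3)$ let $h_c=\sum c_z\beta(\cdot-z)$, and define
\[
M(c)=\int h_c\,\Pi h_c=(2\pi)^{-3}\int_{[-\pi,\pi]^3}|\hat c|^2W\,d\xi,\qquad W(\xi)=\sum_{m\in2\pi\mathbb Z^3}|\hat\beta(\xi+m)|^2\,\Pi(\xi+m).
\]
Call $c$ admissible if it has finite support and its moments vanish up to order $p$. Admissible sequences are dense in $\ell^2$. We claim that their matrices $M(c)$ span the symmetric matrices. Suppose that a symmetric $S$ is orthogonal to all of them. Since $W$ is even, and continuous away from $0$, we get $\operatorname{tr}(SW(\xi))=0$ for $\xi\neq0$. Let $\xi\to0$ along a unit vector $e$. This gives $\operatorname{tr}\big(S(I-ee^t+W_0)\big)=0$, where $W_0\ge0$ does not depend on $e$. So $e\cdot Se$ is constant and $S$ is a multiple of $I$. The same equation then forces $S=0$.

Fix admissible $c^1,\dots,c^6$, with entries in $[-1/2,1/2]$, such that the $M(c^i)$ form a basis. Write $h_i=h_{c^i}$. Since $\int h_i=0$, we have $|\Pi h_i(x)|\lesssim(1+|x|)^{-4}$. Say that pattern $i$ occurs at $z_0$ if $|\omega_{z_0+z}-c^i_z|\le\epsilon_0$ for all $|z|\le R_0$. If $\epsilon_0$ is small and $R_0$ is large, the symmetric matrix
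\[
M_i=\delta^{-1}\int V(z_0+x)\,\Pi h_i(x)\,dx
\]
is then as close to $M(c^i)$ as we wish. We fix $\epsilon_0$ and $R_0$ so that any such $M_1,\dots,M_6$ form a basis with uniformly bounded dual basis. Each pattern occurs at a given site with a fixed positive probability, independently for disjoint blocks. So, outside an event of probability $O(r^{-3}e^{-cr^{-3/4}})\le r$, all six patterns occur within distance $r^{-1/4}$ of every point $y$ under consideration.

\emph{Step 2: the local field correction.} Move the origin to such an occurrence of pattern $i$, and write $h=h_i$. By Lemma \ref{lem:loc}(a),
\begin{equation}\label{eq:const}
|u(x)-u(y)|+|u'(x)-u'(y)|\lesssim r^{1/8}\qquad\text{for }|x|\le r^{-1/4}.
\end{equation}
In $B_R$ we have $(-\Delta-\mu_1^2)u=-\curl\curl(Vu)+e$, with $\mu_1=r\mu$ and $\|e\|\le\delta^2$. Let $K(x)=\cos(\mu_1|x|)/(4\pi|x|)$ and $\Pi_1=\curl\curl K*$. For $|x|\le2R$ the kernel of $\Pi_1-\Pi$ is $O(\mu_1^2/|x|)$. So on $L^1(B_R)$ and on $L^2(B_R)$ this difference has norm $O(\mu_1^2R^2)=O(\kappa^2r)$. Split $u=u_0+u_1$, where
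\[
u_1=-\Pi_1(\chi_{B_R}Vu)+K*(\chi_{B_R}e),
\]
and split $u'$ likewise, with its own operator $\Pi_1'$. Then $\|u_1\|_{B_R}\lesssim\delta R^{3/2}$ and $(\Delta+\mu_1^2)u_0=0$ in $B_R$. Hence $|\partial^\alpha u_0|\lesssim R^{-|\alpha|}$ on $B_{R/2}$ for $|\alpha|\le p$. We write
\[
\int h\,u\cdot u'=\int h\,u_0\cdot u_0'-\int h\,u_1\cdot u_1'+\int h\,u\cdot u_1'+\int h\,u_1\cdot u' .
\]
The first term on the right is $O(R^{-p})$, because the moments of $h$ vanish. The second is $O(\delta^2R^3)$. Both are $O(\delta r)$. By symmetry of $\Pi_1'$, the third equals
\[
-\int_{B_R}Vu'\cdot\Pi_1'(hu)+O(\delta r).
\]
Here we replace $\Pi_1'$ by $\Pi$, then $hu$ by $hu(y)$, and finally $u'$ by $u'(y)$. The first replacement costs $O(\delta\kappa^2r)$. The second costs $O(\delta r^{1/8}\log R)$, by \eqref{eq:const}, the $L^2$ bound for $\Pi$ and the $|x|^{-3}$ decay of its kernel. The third costs $O(\delta r^{1/8})$, by \eqref{eq:const} and the decay of $\Pi h$, which also lets us extend the integral to $\R^3$. The fourth term is treated in the same way. Therefore
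\[
\sum_zc_z^i\av{u\cdot u'}_z=\int h\,u\cdot u'=-2\delta\,u(y)\cdot M_i\,u'(y)+O(\delta r^{1/10}).
\]
The $M_i$ form a basis of the symmetric matrices, and the maximum of $|u(y)\cdot Su'(y)|$ over symmetric $S$ of norm one is comparable to $|u(y)||u'(y)|$. The lemma follows.
\end{proof}

\end{document}
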